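\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\soc}{soc}
\def\m{\mathfrak{m}}
\def\A{\mathcal{A}}
\def\cyc{\widetilde{\mathbb{A}}}

\title{The Eisenbud-Griffith theorem for coalgebras and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the strictly quasi-finite injective comodules over a
hereditary coalgebra. It follows that a prime hereditary coalgebra is
serial as soon as one non-zero injective comodule, on one side, is
strictly quasi-finite. We then settle the converse of the
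Eisenbud-Griffith theorem: all indecomposable socle-finite serial
coalgebras embed in prime, hereditary and strictly quasi-finite ones
if and only if the base field is perfect. Finally, over any field,
such an embedding exists precisely when the coalgebra admits a serial
extension of an explicit Loewy length, linear in its own.
\end{abstract}

\maketitle

\section*{Introduction}

Eisenbud and Griffith proved that the proper factor rings of a
hereditary noetherian prime ring are serial \cite[Corollary 3.2]{EG}.
Building on \cite{CG}, G\'omez-Torrecillas and Navarro obtained the
counterpart for coalgebras: if $H$ is prime, hereditary and strictly
quasi-finite on both sides, then all subcoalgebras of $H$ are serial
\cite[Corollary 5.3]{GN}. Navarro later replaced prime by semiprime
\cite[Corollary 3.7]{Na}, which is the strongest version known to us.
Let us call a coalgebra \emph{extendable} if it embeds in a prime,
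hereditary, left and right strictly quasi-finite coalgebra. In this
paper we weaken the hypotheses of the theorem, and we determine when
its converse, that serial implies extendable, is true.

In Section \ref{quiver} we characterize the strictly quasi-finite
injective comodules over any hereditary coalgebra, with no primeness
assumption (Theorem \ref{criterion}). In the indecomposable semiprime
case, a single non-zero one already forces seriality (Theorem
\ref{onesided}). Section \ref{orders} identifies the resulting
coalgebras with duals of hereditary orders. The converse is decided in
Section \ref{converse}. The serial coalgebras with a given cyclic
quiver and a given division algebra $D$ are all extendable if and only
if $D$ is separable (Theorem \ref{separable}). Hence the converse, for
indecomposable socle-finite coalgebras, holds exactly over the perfect
fields (Corollary \ref{perfect}). The positive half of this rests on
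classical splitting arguments; the new half is the obstruction.

Section \ref{arbitrary} contains a converse valid over every field. A
coalgebra of Loewy length $\ell$ is extendable if and only if it lies
in an indecomposable finite dimensional serial coalgebra of Loewy
length $12d^8\ell$, where $d$ is the dimension of the endomorphism
algebra of a simple comodule (Theorem \ref{finite}). We do not
determine the best factor in place of $12d^8$, but we show that, over
each imperfect field, it is at least $d$ for infinitely many $d$
(Proposition \ref{lower}).

All algebras and coalgebras are over a field $K$, and comodules are
right comodules unless we say otherwise. A comodule $M$ is
\emph{quasi-finite} if $\Hom_C(S,M)$ is finite dimensional for every
simple $S$, and \emph{strictly quasi-finite} if all its quotients are
quasi-finite. A coalgebra $C$ is \emph{hereditary} if quotients of
injective comodules are injective; it suffices to check this for the
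quotients of the indecomposable injectives by their socles. It is
\emph{serial} if its indecomposable injective left and right comodules
are uniserial, and \emph{socle-finite} if $\soc C$ is finite
dimensional. It is \emph{prime} if $C=X\wedge Y$, for subcoalgebras
$X$ and $Y$, forces $X=C$ or $Y=C$, and \emph{semiprime} if this holds
whenever $X=Y$. The \emph{Loewy length} of $C$ is the least $\ell$
with $\soc^\ell C=C$, or $\infty$.

These properties are Morita-Takeuchi invariant (see \cite{GNT} and
\cite{Na}). So is extendability, because a change in the
multiplicities of the indecomposable injectives of a subcoalgebra can
be carried out in the ambient coalgebra. We therefore work with basic
coalgebras.

We write $S_x$ for the simple $C$-comodules, $E_x$ for their injective
envelopes, and $G_x=\End_C(S_x)$. The valued Gabriel quiver has an
arrow $x\to y$ when $\Ext^1_C(S_x,S_y)\neq0$, labelled by the
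dimensions $(d'_{xy},d''_{xy})$ of this space over $G_x$ and $G_y$.
The non-valued Gabriel quiver $\Gamma_C$ has $d'_{xy}$ arrows from $x$
to $y$. This cardinal is the multiplicity of $S_x$ in $\soc(E_y/S_y)$.
So, if $C$ is hereditary, induction on $k$ gives
\begin{equation}\label{layers}
E_y/\soc^kE_y\cong\bigoplus_q E_{s(q)},
\end{equation}
where $q$ runs over the paths of length $k$ in $\Gamma_C$ ending at
$y$, and $s(q)$ is the source of $q$.

We use two facts from \cite[Proposition 1.4 and Theorem 1.5]{GN}. The
left and right valued Gabriel quivers are opposite to each other. An
indecomposable coalgebra is serial if and only if all labels are
$(1,1)$ and the quiver is a linearly oriented line, finite or not, or
an oriented cycle. As there, $\mathbb{A}_n$ and $\cyc_n$ denote the
line and the cycle with $n$ vertices.

\section{Strictly quasi-finite injectives and the Gabriel quiver}
\label{quiver}

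Strict quasi-finiteness can be tested by localizing at one simple
comodule at a time \cite[Section 2]{GNT}. In the hereditary case such
localizations are governed by paths, as seen in \cite{JMNR} and in the
proof of \cite[Theorem 5.2]{GN}. We turn these ideas into an exact
criterion. In this section $C$ is hereditary, and paths are taken in
$\Gamma_C$. Let $P(x,y)$ be the set of paths from $x$ to $y$ which
never return to $x$. In particular, $P(x,x)$ contains only the trivial
path.

\begin{lemma}\label{paths}
There is an exact sequence $0\to M\to E_y\to E_x^{(P(x,y))}\to0$ such
that $S_x$ is not a subquotient of $M$.
\end{lemma}
\begin{proof}
Put $M_0=0$, and let $M_{k+1}/M_k$ be the sum of the simple
subcomodules of $E_y/M_k$ not isomorphic to $S_x$. Let $P_k$ consist
of the paths in $P(x,y)$ of length at most $k$, and $W_k$ of the paths
of length $k$ which end at $y$ and avoid $x$. Then
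$$E_y/M_k\cong E_x^{(P_k)}\oplus\bigoplus_{q\in W_k}E_{s(q)}.$$
This is clear for $k=0$. Passing from $k$ to $k+1$ leaves the first
summand untouched and factors out the socle of the second, so the
formula follows from (\ref{layers}). Let $M=\bigcup M_k$. Socles
commute with direct limits, so the injective comodule $E_y/M$ has
socle $S_x^{(P(x,y))}$.
\end{proof}

The doubling argument in the next lemma is that of
\cite[Example 5.1]{GN}.

\begin{lemma}\label{double}
If $E_x$ is strictly quasi-finite, then at most one non-trivial path
from $x$ to $x$ meets $x$ only at its ends.
\end{lemma}
\begin{proof}
Such a path is an element of some $P(x,z)$ followed by an arrow
$z\to x$. If there are two, then (\ref{layers}) and Lemma \ref{paths}
give an epimorphism $E_x\to E_x^2$. Applying it repeatedly to the last
summand, we get epimorphisms $E_x\to E_x^2\to E_x^3\to\cdots$. Their
direct limit is a quotient of $E_x$ containing $S_x^k$ for all $k$.
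\end{proof}

\begin{theorem}\label{criterion}
Let $C$ be a hereditary coalgebra and $E=\bigoplus_{y\in Y}E_y^{n_y}$,
where $Y$ is a set of vertices and the $n_y$ are positive integers.
Then $E$ is strictly quasi-finite if and only if the following
conditions hold in $\Gamma_C$:
\begin{enumerate}[$(a)$]
\item Each vertex which lies on an oriented cycle, and from which $Y$
can be reached, is the sink of exactly one arrow.
\item For each vertex $x$, only finitely many paths without repeated
vertices lead from $x$ to $Y$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a vertex $x$ and put $r=\sum_{y\in Y}n_y|P(x,y)|$. By Lemma
\ref{paths}, $E/M\cong E_x^{(r)}$ for a subcomodule $M$ which does not
have $S_x$ as a subquotient.

Assume that $E$ is strictly quasi-finite. Then $r$ is finite, which
gives $(b)$. Let $x$ be as in $(a)$. Then $r>0$, so $E_x$ is strictly
quasi-finite. Take a shortest oriented cycle through $x$, and suppose
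that an arrow $\beta:z\to x$ does not belong to it. If $z$ can be
reached from $x$, a shortest path from $x$ to $z$ followed by $\beta$
contradicts Lemma \ref{double}. Otherwise $z$ is not on the cycle, and
$\beta$ followed by any number of turns around it belongs to $P(z,x)$.
By Lemma \ref{paths}, $E_x$ then has a quotient which is not
quasi-finite. This proves $(a)$.

Conversely, assume $(a)$ and $(b)$. If a path in $P(x,y)$, with
$y\in Y$, repeated a vertex, it would contain an oriented cycle
avoiding $x$. It would thus enter this cycle from outside, against
$(a)$. So $r$ is finite by $(b)$. For any subcomodule $N$ of $E$, the
space $\Hom_C(S_x,E/N)$ embeds in $\Hom_C(S_x,E/(N+M))$, and $E/(N+M)$
has a filtration whose $r$ factors are quotients of $E_x$. Hence we
may suppose that $r>0$, and it is enough to see that $\Hom_C(S_x,X)$
is finite dimensional for each quotient $X$ of $E_x$. If $x$ lies on
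an oriented cycle, then $E_x$ is uniserial by $(a)$ and
(\ref{layers}). If it does not, then $S_x$ occurs only once in the
Loewy factors of $E_x$. The assertion follows in both cases.
\end{proof}

\begin{corollary}\label{whole}
Let $C$ be a hereditary coalgebra.
\begin{enumerate}[$(a)$]
\item $C$ is right strictly quasi-finite if and only if each vertex on
an oriented cycle of $\Gamma_C$ is the sink of exactly one arrow, and
each vertex is the source of only finitely many paths without repeated
vertices.
\item If $C$ is indecomposable and strictly quasi-finite on both
sides, then either $C$ is serial, or all its indecomposable injective
left and right comodules are finite dimensional.
\end{enumerate}
\end{corollary}
\begin{proof}
Part $(a)$ is the case $E=C$. For $(b)$, apply $(a)$ on both sides. If
there is an oriented cycle, its labels are $(1,1)$ and no other arrow
enters or leaves it. The valued quiver is then $\cyc_n$, and $C$ is
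serial. If there is none, all labels are finite and only finitely many
paths start or end at each vertex. Now use (\ref{layers}) and its
left-hand version.
\end{proof}

\begin{theorem}\label{onesided}
Let $C$ be an indecomposable semiprime hereditary coalgebra. If some
non-zero injective right $C$-comodule is strictly quasi-finite, then
$C$ is serial, with valued Gabriel quiver $\mathbb{A}_1$ or $\cyc_n$.
Consequently, all subcoalgebras of a semiprime, hereditary and right
strictly quasi-finite coalgebra are serial.
\end{theorem}
\begin{proof}
The quiver of an indecomposable semiprime coalgebra is strongly
connected \cite[Theorem 3.6]{Na}. If it has no arrows, it is
$\mathbb{A}_1$. Otherwise Theorem \ref{criterion}$(a)$ applies to
every vertex, so $\Gamma_C$ is a single oriented cycle. Along it,
$d'_{xy}=1$ and $d''_{xy}=\dim_KG_x/\dim_KG_y$. These positive
integers have product $1$, so all labels are $(1,1)$ and $C$ is
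serial. For the last statement, apply this to each block, and recall
that seriality passes to subcoalgebras \cite[Proposition 1.5]{CG}.
\end{proof}

\begin{remark}
Without semiprimeness the two sides behave differently. Take the
quiver with a loop at $x$ and two arrows $x\to y$. By Corollary
\ref{whole}, its path coalgebra is right but not left strictly
quasi-finite. It is serial on neither side.
\end{remark}

\section{Serial coalgebras and hereditary orders}\label{orders}

In order to study extendability, we pass to dual algebras. The matrix
description below is that of Michler \cite{Mi} for semiperfect
hereditary noetherian prime rings. We include a proof because we need
a truncated form of it. For Theorem \ref{structure}$(d)$ over a
perfect field, compare \cite{Ku}.

By a \emph{complete serial algebra} we mean an algebra
$A=\varprojlim A/J^k$, with radical $J$, such that each $A/J^k$ is
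finite dimensional, basic and serial. The assignment $C\mapsto A=C^*$
is a duality between socle-finite serial coalgebras and these
algebras. It exchanges embeddings and surjections, and
$(\soc^kC)^*=A/J^k$.

Let $C$ be indecomposable with $n$ vertices. We can choose primitive
orthogonal idempotents $e_1,\dots,e_n$ with sum $1$, and elements
$a_i\in e_iJe_{i+1}$, with indices modulo $n$, such that
$$e_iJ=a_iA\qquad\text{and}\qquad Je_{i+1}=Aa_i.$$
All $a_i$ are non-zero, except that $a_n=0$ for the quiver
$\mathbb{A}_n$. Each non-zero $a_i$ induces an isomorphism between
$D_i=e_iAe_i/e_iJe_i$ and $D_{i+1}$. We call $D=D_1$ the
\emph{division algebra of $C$}. Every simple comodule has dimension
$\dim_KD$. The length of $e_iA$ exceeds that of $e_{i+1}A$ by at most
one, so any two of these lengths differ by less than $n$, or all are
infinite.

A \emph{chain algebra} is a local complete serial algebra.
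Equivalently, it is a complete local algebra $R$, with finite
dimensional residue algebra, whose radical has the form $\m=tR=Rt$.
Let $H_n(R)$ be the algebra of $n\times n$ matrices over $R$ which are
upper triangular modulo $\m$. Its radical is generated, on either
side, by the matrix $a$ with ones on the superdiagonal, $t$ in
position $(n,1)$, and zeros elsewhere. So, if $t\ne0$, it is a
complete serial algebra with quiver $\cyc_n$.

\begin{lemma}\label{matrix}
Let $A$ be a complete serial algebra with quiver $\cyc_n$. Then
$R=e_nAe_n$ is a chain algebra, and the following statements hold:
\begin{enumerate}[$(a)$]
\item If every $e_iA$ has length at least $kn$, there is a surjection
$A\to H_n(R/\m^k)$ whose kernel lies in $J^{(k-1)n+1}$.
\item If $A$ is infinite dimensional, then $R$ has infinite length and
$A\cong H_n(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $e_iJ^r=a_i\cdots a_{i+r-1}A$, and similarly on the left.
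Hence $e_iJ^re_n=e_iJ^{r+1}e_n$ unless $r\equiv n-i\pmod n$. Put
$t=a_na_1\cdots a_{n-1}$. Then $\m=tR=Rt$ and $\m^k=e_nJ^{kn}e_n$.

For $(a)$, replace $A$ by $A/J^{kn}$. Put $p_i=a_i\cdots a_{n-1}$ and
$p_n=e_n$. The right $R$-module $e_iAe_n=p_iR$ has length $k$, as does
$R$. So $p_1,\dots,p_n$ is an $R$-basis of $Ae_n$, and left
multiplication gives a homomorphism $A\to M_n(R)$. The space
$e_iAp_j=e_iJ^{n-j}e_n$ equals $p_iR$ if $i\le j$, and $p_i\m$ if
$i>j$. Thus the image is $H_n(R)$. Its $i$th row is a quotient of
length $kn-i+1$ of the uniserial module $e_iA$, which gives the
assertion on the kernel. These maps are compatible as $k$ varies, and
$(b)$ follows by taking the limit.
\end{proof}

\begin{theorem}\label{structure}
For a non-simple coalgebra $C$, the following are equivalent:
\begin{enumerate}[$(a)$]
\item $C$ is prime, hereditary and strictly quasi-finite on both sides.
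\item $C$ is indecomposable, semiprime and hereditary, and has a
non-zero strictly quasi-finite injective right comodule.
\item $C$ is serial and infinite dimensional, with quiver $\cyc_n$ for
some $n$.
\item $C$ is dual to some $H_n(R)$, where $R$ is the maximal
$K[[z]]$-order in a finite dimensional division $K((z))$-algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly $(a)$ implies $(b)$, and $(b)$ implies $(c)$ by Theorem
\ref{onesided} and (\ref{layers}).

Assume $(c)$. By Lemma \ref{matrix}, $C^*\cong H_n(R)$ for a chain
algebra $R$ of infinite length. This is the valuation ring of a
discrete valuation on the division ring $\Delta=R[t^{-1}]$. By
completeness, $R$ is free of rank $d=\dim_KR/\m$ as a right module
over its commutative subring $K[[t]]$. So $\Delta$ embeds in
$M_d(K((t)))$ and satisfies a polynomial identity. By Kaplansky's
theorem it is finite dimensional over its centre. The valuation is
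therefore non-trivial on the centre, and we may choose a central
$0\ne z\in\m$. Then $R$ is free of finite rank over $K[[z]]$, and it
is the maximal order of $\Delta$ by \cite[Theorem 12.8]{Re}.

Assume $(d)$, and put $A=H_n(R)$. The matrix $a$ is not a zero
divisor, so $e_iJ\cong e_{i+1}A$, and similarly on the left. Dually,
each $E_y/S_y$ is injective, so $C$ is hereditary. Corollary
\ref{whole}$(a)$ shows that it is strictly quasi-finite on both sides.
The ring $A$ is prime, since it contains the non-zero ideal $M_n(\m)$
of the prime ring $M_n(R)$. As $C=X\wedge Y$ implies
$X^\perp Y^\perp=0$, the coalgebra $C$ is prime.
\end{proof}

A division algebra $D$ is a quotient of $D[[t]]$, so simple coalgebras
need no separate treatment. Thus \emph{$C$ is extendable if and only
if it is dual to a quotient of some $H_m(R)$, with $R$ a chain algebra
of infinite length}. In particular, extendable coalgebras are
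socle-finite.

\section{The converse of the theorem of Eisenbud and Griffith}
\label{converse}

We begin with the positive cases. The argument is the usual one with
tensor algebras; see \cite{As} for serial algebras over perfect
fields, and \cite{CHZ} for coalgebras with separable coradical. Recall
that a finite dimensional division algebra is \emph{separable} if its
centre is a separable extension of $K$.

\begin{proposition}\label{split}
Let $C$ be an indecomposable serial coalgebra with $n$ vertices. If
its division algebra is separable, or if its Loewy length is at most
$n$, then $C$ is extendable. The second case includes the quiver
$\mathbb{A}_n$.
\end{proposition}
\begin{proof}
By Theorem \ref{structure}, we may assume that $A=C^*$ is finite
dimensional. There are a subalgebra $\Sigma$ and a
$\Sigma$-subbimodule $M$ with $A=\Sigma\oplus J$ and $J=M\oplus J^2$.
In the first case this follows from the Wedderburn principal theorem
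and the semisimplicity of $\Sigma\otimes\Sigma^{op}$. In the second,
$J^n=0$, and we take $\Sigma=\bigoplus e_iAe_i$ and
$M=\bigoplus e_iJe_{i+1}$.

Write $\Sigma=\prod D_i$ and $M=\bigoplus M_i$. Here $M_i$ is a
$D_i$-$D_{i+1}$-bimodule of dimension one on both sides, except that
$M_n=0$ for $\mathbb{A}_n$. In that case, replace $M_n$ by a bimodule
of dimension one, using $D_n\cong D_1$, and send it to zero in $A$.
The completed tensor algebra of $\bigoplus M_i$ over $\Sigma$ maps
onto $A$. It is an infinite dimensional complete serial algebra with
quiver $\cyc_n$, so Theorem \ref{structure} applies.
\end{proof}

In the inseparable case, the obstruction will be a cup product in
Hochschild cohomology over $K$.

\begin{lemma}\label{cup}
Let $D$ be a finite dimensional division algebra which is not
separable. There are a $K$-linear derivation $\delta$ of $D$ and a
normalized Hochschild $2$-cocycle $\varphi:D\times D\to D$ such that
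$(a,b,c)\mapsto\varphi(a,b)\delta(c)$ is not a coboundary.
\end{lemma}
\begin{proof}
Let $L$ be the centre of $D$, and let $(\Lambda,\mathfrak n)$ be the
local factor of $L\otimes_KL$ through which multiplication factors.
Since $\mathfrak n/\mathfrak n^2=\Omega_{L/K}\neq0$, the artinian ring
$\Lambda$ is not regular. The algebra $D\otimes_KD^{op}$ is Azumaya
over $L\otimes_KL$, and acts on $D$ through its factor over $\Lambda$.
Modulo $\mathfrak n$, this factor is
$D\otimes_LD^{op}\cong\End_L(D)$. By lifting idempotents, it is a
matrix algebra over $\Lambda$, with simple module $D$. Hence the
Hochschild cohomology ring of $D$ is isomorphic to
$\Ext^*_\Lambda(L,L)$.

The latter is the enveloping algebra of the homotopy Lie algebra of
$\Lambda$, and has the corresponding Poincar\'e-Birkhoff-Witt basis
\cite[Theorem 10.2.1]{Av}. As $\Lambda$ is not regular, this Lie
algebra is non-zero in degrees $1$ and $2$
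\cite[Sections 7.1 and 7.3]{Av}. The product of two basis elements of
these degrees is non-zero, in either order. Take $\delta$ and
$\varphi$ representing them.
\end{proof}

\begin{lemma}\label{stuck}
Let $D$ be as in Lemma \ref{cup}. There is a chain algebra $A$ of
length $3$ or $4$, with residue algebra $D$, which is not a quotient
of any longer chain algebra.
\end{lemma}
\begin{proof}
Choose $k\in\{2,3\}$ non-zero in $K$. Consider the algebra of formal
pseudo-differential operators $\sum_{i\ge0}b_it^i$, with $b_i\in D$
and
$$tb=bt+\delta(b)t^2+\delta^2(b)t^3+\cdots.$$
Let $A$ be its quotient by $(t^{k+1})$, with the new product
$$x*y=xy+\varphi(\bar x,\bar y)t^k,$$
where $\bar x$ is the constant term of $x$. The cocycle identity makes
this product associative. Products with a factor in $(t)$ are
unchanged, so $A$ is a chain algebra of length $k+1$.

Suppose that $A=B/\m^{k+1}$ for a longer chain algebra $B$, which we
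may take of length $k+2$. Lift $t$ to $B$, and lift the inclusion
$D\subset A$ to a $K$-linear map $a\mapsto[a]$ from $D$ to $B$. For
some bilinear map $\psi:D\times D\to D$,
$$[a][b]=[ab]+[\varphi(a,b)]t^k+[\psi(a,b)]t^{k+1}.$$
Since $k\ge2$, we have $t[c]\equiv[c]t+[\delta(c)]t^2$ modulo $\m^3$.
By induction on the exponent,
$$t^k[c]=[c]t^k+k[\delta(c)]t^{k+1}.$$
Moreover, $[a][b]t^k=[ab]t^k$. Therefore
\begin{align*}
([a][b])[c]={}&[abc]+[\varphi(ab,c)+\varphi(a,b)c]t^k\\
&+[\psi(ab,c)+\psi(a,b)c+k\varphi(a,b)\delta(c)]t^{k+1},\\
[a]([b][c])={}&[abc]+[\varphi(a,bc)+a\varphi(b,c)]t^k\\
&+[\psi(a,bc)+a\psi(b,c)]t^{k+1}.
\end{align*}
Associativity says that $k\varphi(a,b)\delta(c)$ is the coboundary of
$\psi$. This contradicts Lemma \ref{cup}.
\end{proof}

\begin{theorem}\label{separable}
Let $D$ be a finite dimensional division algebra and $n\ge1$. The
following are equivalent:
\begin{enumerate}[$(a)$]
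\item Every serial coalgebra with quiver $\cyc_n$ and division algebra
$D$ is extendable.
\item $D$ is separable.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{split}, $(b)$ implies $(a)$. If $D$ is not
separable, take $A$ as in Lemma \ref{stuck}. Suppose that $H_n(A)$ is
a quotient of $H_m(R)$, with $R$ a chain algebra of infinite length.
Passing to the corners at primitive idempotents, we find that $A$ is a
quotient of $R$, which is impossible. So the dual of $H_n(A)$ is not
extendable.
\end{proof}

This also decides the converse of the original theorem of Eisenbud and
Griffith in the category of $K$-algebras.

\begin{corollary}\label{perfect}
The following are equivalent:
\begin{enumerate}[$(a)$]
\item $K$ is perfect.
\item An indecomposable coalgebra is extendable if and only if it is
serial and socle-finite.
\item Every indecomposable finite dimensional serial $K$-algebra is a
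quotient of a hereditary noetherian prime $K$-algebra.
\end{enumerate}
\end{corollary}
\begin{proof}
Proposition \ref{split} and Theorem \ref{structure} show that $(a)$
implies $(b)$. The orders in Theorem \ref{structure}$(d)$ are
hereditary, noetherian and prime, so $(b)$ implies $(c)$ by Morita
equivalence.

If $K$ is imperfect, apply Lemma \ref{stuck} to a finite inseparable
field extension $D$. Suppose that a hereditary noetherian prime
algebra $H$ maps onto $A$, and let $\mathfrak p$ be the preimage of
the radical. This maximal ideal is not idempotent, so it is invertible
\cite[Proposition 2.2]{ER}. Each $\mathfrak p^i/\mathfrak p^{i+1}$ is
then simple on both sides. Thus $H/\mathfrak p^5$ is a chain algebra
of length $5$ mapping onto $A$, a contradiction.
\end{proof}

\section{Extendable coalgebras over an arbitrary field}
\label{arbitrary}

The algebras of Lemma \ref{stuck} cannot be prolonged by even one
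step. We now show that every failure of extendability appears after a
bounded number of steps. The essential case is the local one.

\begin{proposition}\label{local}
Let $B$ be a chain algebra with $\dim_KB/\m=d$, and let $k\geq1$. If
$B$ has length at least $4d^8k$, then $B/\m^k$ is a quotient of a
chain algebra of infinite length.
\end{proposition}

We first replace $t$ by a central element, using a truncated Rees
algebra. A further truncation turns out to be free over a central
subalgebra, by a dual basis argument of the kind used by Martindale
\cite{Ma} for prime rings. It is also nearly separable over that
subalgebra, and this lets us lift it by successive approximation, in
the manner of Higman's work on orders \cite{Hi}.

Put $N=(d^2+1)d^6k+1$. Since $N+1\le4d^8k$, we may assume that $B$ has
length $N+1$. The rule $tb=\theta(b)t$ defines an automorphism
$\theta$ of $B/\m^N$ fixing $t$. Form the skew Laurent ring
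$$U=(B/\m^N)[\tau^{\pm1};\theta],\qquad \tau b=\theta(b)\tau,$$
graded by the powers of $\tau$. The element $h=t\tau^{-1}$ is central
of degree $-1$. For $s\le j\le N$, the ring $U/h^jU$ has degree zero
part $B/\m^j$, and the annihilator of $h^s$ in it is generated by
$h^{j-s}$. The ring $G=U/hU$ is a graded division ring, non-zero in
every degree. Graded $G$-modules are therefore free, with a well
defined rank.

Call a map $U\to U$ \emph{elementary} if it has the form
$b\mapsto\sum p_jbq_j$. If $\lambda$ is elementary and
$\lambda(U)\subseteq h^sU$, with $s<N$, then $h^{-s}\lambda$ induces a
map $G\to G$. Let $F_s\subseteq\End_K(G)$ be the set of maps so
obtained. It is a graded left $G$-module, where $G$ acts on the
values. As long as the indices are less than $N$,
$$F_s\subseteq F_{s+1}\qquad\text{and}\qquad
F_sF_{s'}\subseteq F_{s+s'}.$$

If a graded $G$-submodule $X$ of $F_s$ has rank at least $m$, Gaussian
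elimination gives homogeneous $c_1,\dots,c_m\in X$ and
$x_1,\dots,x_m\in G$ with $c_i(x_j)=\delta_{ij}$. We call this a
\emph{dual system}. If the rank is exactly $m$, then
\begin{equation}\label{expand}
\gamma=\sum_i\gamma(x_i)c_i\qquad\text{for all }\gamma\in X.
\end{equation}
Lift the $x_j$ to homogeneous elements of $U$, and the $c_i$ to
homogeneous elementary maps $\lambda_i$. After multiplying the
$\lambda_i$ by the inverse of a matrix congruent to the identity
modulo $h$, we have
\begin{equation}\label{dual}
\lambda_i(U)\subseteq h^sU\qquad\text{and}\qquad
\lambda_i(x_j)=\delta_{ij}h^s.
\end{equation}

\begin{lemma}\label{rank}
If $s\le d^6k$, then $F_s$ has rank at most $d^2$.
\end{lemma}
\begin{proof}
The ring $U$ is a free right module of rank $d$ over the commutative
subalgebra $P$ generated by $t$ and $\tau^{\pm1}$. So
$U\subseteq M_d(P)$, and elementary maps extend to $P$-linear maps of
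$M_d(P)$. Suppose that (\ref{dual}) holds with $m=d^2+1$. The function
$$\sum_\sigma\operatorname{sgn}(\sigma)\,
\lambda_1(y_{\sigma(1)})\cdots\lambda_m(y_{\sigma(m)})$$
is $P$-multilinear and alternating in $y_1,\dots,y_m\in M_d(P)$, so it
vanishes. Its value at $x_1,\dots,x_m$ is $h^{ms}$, which is non-zero
because $ms<N$.
\end{proof}

\begin{lemma}\label{gap}
There is an $s\ge0$ such that $5s+k\le d^6k$ and $F_s=F_{4s+k}$.
\end{lemma}
\begin{proof}
Consider the pairs $(\A,s)$, where $\A$ is a graded subalgebra of
$\End_K(G)$ with $F_0\subseteq\A\subseteq F_s$, whose rank $m$
satisfies $m\le d^2$ and $5s+k\le m^3k$. One such pair is $(F_0,0)$.
Choose one with $m$ maximal. It is enough to prove that
$F_{4s+k}=\A$.

Take a dual system for $\A$. By (\ref{expand}), the maps
$\varepsilon_{ij}=x_ic_j$ form a full system of matrix units in $\A$.
If a graded left $G$-module $X\subseteq\End_K(G)$ satisfies
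$X\A\subseteq X$, it is the direct sum of the $m$ modules
$X\varepsilon_{ii}$, and these have equal rank. So the rank of $X$, if
finite, is a multiple of $m$.

Suppose that $F_{4s+k}\ne\A$. Put $u=5s+k$ and
$X=F_{4s+k}\A\subseteq F_u$, and consider the chain
$$X^0=\A\subsetneq X\subseteq X^2\subseteq\cdots.$$
If $X^0,\dots,X^{i-1}$ are distinct and have rank at most $d^2$, then
$im\le d^2$. Hence $iu\le(im)^3k\le d^6k$, and $X^i\subseteq F_{iu}$
has rank at most $d^2$ by Lemma \ref{rank}. The chain therefore stops,
say first at $X^r$, with $r\ge1$. This is a subalgebra contained in
$F_{ru}$, whose rank $m'$ satisfies $(r+1)m\le m'\le d^2$. Since
$$5ru+k\le(5r+1)u\le(r+1)^3m^3k\le m'^3k,$$
the pair $(X^r,ru)$ contradicts the maximality of $m$.
\end{proof}

Fix $s$ as in Lemma \ref{gap}, and put $\overline U=U/h^{2s+k}U$.

\begin{lemma}\label{casimir}
The algebra $\overline U$ has a finite homogeneous basis over a
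central graded subalgebra $Z$ containing $h$. Moreover, there is an
element $\sum p_j\otimes q_j$ of degree $-s$ in
$\overline U\otimes_Z\overline U$ such that, for all
$u\in\overline U$,
\begin{equation}\label{sep}
\sum p_jq_j=h^s,\qquad
\sum up_j\otimes q_j\equiv\sum p_j\otimes q_ju\pmod{h^{s+k}}.
\end{equation}
\end{lemma}
\begin{proof}
Take $\lambda_i$ and $x_j$ as in (\ref{dual}), with $m$ the rank of
$F_s$. An elementary map vanishing on all the $x_j$ takes its values
in $h^{4s+k}U$. Otherwise, dividing it by the largest possible power
of $h$ would give a non-zero element of $F_{4s+k}=F_s$ vanishing on
the $x_j$, against (\ref{expand}). For $u\in U$, this applies to the
maps sending $b$ to
\begin{gather*}
h^sb-\sum_ix_i\lambda_i(b),\qquad u\lambda_i(b)-\lambda_i(b)u,\\
\lambda_i(u\lambda_l(b))-\lambda_i(u)\lambda_l(b).
\end{gather*}
Write $c_i:\overline U\to\overline U$ for the map induced by
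$h^{-s}\lambda_i$. Cancelling $h^s$, $h^s$ and $h^{2s}$ respectively,
we obtain in $\overline U$
$$b=\sum_ix_ic_i(b),\quad uc_i(b)=c_i(b)u,\quad
c_i(uc_l(b))=c_i(u)c_l(b).$$
So the values of the $c_i$ generate a central graded subalgebra $Z$,
which contains $h=c_1(hx_1)$. The $c_i$ are $Z$-linear, and they are
the coordinate functions of the $Z$-basis $x_1,\dots,x_m$.

Write $\lambda_1(x_1b)=\sum p_jbq_j$. This map has degree $-s$, sends
$1$ to $h^s$, and has central values in $\overline U$. Given $u$,
express $\sum(up_j\otimes q_j-p_j\otimes q_ju)$ as
$\sum x_i\otimes r_i$. Then $\sum_ix_ibr_i=0$ for all
$b\in\overline U$. Since $\lambda_l$ is elementary, it follows that
$h^sr_l=\sum_i\lambda_l(x_i)r_i=0$. Hence $r_l\in h^{s+k}\overline U$
for every $l$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
We first lift $Z$. The graded division ring $G$ is free of finite rank
over $Z/hZ$. So every non-zero homogeneous element of $Z/hZ$ is a
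unit, and their degrees form a subgroup $e\mathbb Z$ with $e\ge1$.
Choose a unit $\zeta\in Z$ of degree $e$. The finite dimensional
commutative algebra $Z_0$ is local, with maximal ideal
$hZ_1=h^eZ_e=\zeta h^eZ_0$.

There are a complete discrete valuation $K$-algebra $O$ and a
surjection $O\to Z_0$ sending a uniformizer $\pi$ to $\zeta h^e$
(compare \cite{Hu}). If $\zeta h^e=0$, take $O=Z_0[[\pi]]$. Otherwise,
write $Z_0$ as a quotient of the completion of a polynomial algebra at
a maximal ideal. The kernel contains all but one of the members of
some regular system of parameters, and we factor these out. Now put
$$T=O[\zeta^{\pm1},h]/(\zeta h^e-\pi),$$
with $O$ in degree zero. Each homogeneous component of $T$ is free of
rank one over $O$, and $h$ is not a zero divisor. Each non-zero
homogeneous element is a unit times a power of $h$. The map $T\to Z$
is onto, because it is so modulo $h$. Hence $Z=T/h^{2s+k}T$.

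Next we lift the product. Let $V$ be a graded free $T$-module with
$V/h^{2s+k}V=\overline U$. Lift the product of $\overline U$ to a
$T$-bilinear product of degree zero on $V$, and lift the $p_j$ and
$q_j$ homogeneously. Suppose, inductively, that we have such a product
$\mu$ which agrees with that of $\overline U$ modulo $h^{s+k}$, and
satisfies
$$(ab)c-a(bc)=h^\nu\beta(a,b,c),\qquad \nu\ge2s+k.$$
Since $h$ is not a zero divisor on $V$, expanding the associators
gives
\begin{multline*}
q\beta(a,b,c)-\beta(qa,b,c)+\beta(q,ab,c)\\
-\beta(q,a,bc)+\beta(q,a,b)c=0.
\end{multline*}
Put $\gamma(a,b)=\sum p_j\beta(q_j,a,b)$. In the last identity take
$q=q_j$, multiply on the left by $p_j$, and add. By (\ref{sep}),
modulo $h^{s+k}$,
$$h^s\beta(a,b,c)\equiv
a\gamma(b,c)-\gamma(ab,c)+\gamma(a,bc)-\gamma(a,b)c.$$
Denote the right-hand side by $\partial\gamma$. The product
$\mu+h^{\nu-s}\gamma$ has degree zero and agrees with $\mu$ modulo
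$h^{s+k}$. Its associator is $h^{\nu-s}(h^s\beta-\partial\gamma)$ plus
a multiple of $h^{2\nu-2s}$, so it is divisible by $h^{\nu+k}$. The
homogeneous components of $V$ are complete. Thus the iteration
converges to an associative product with
$V/h^{s+k}V\cong U/h^{s+k}U$.

Left and right multiplication by a homogeneous element outside $hV$
are bijective modulo $h$, and hence bijective. It follows that $V$ has
an identity and that such elements are units. Let $R=V_0$, and let
$\tau\in V_1$ be a unit. Then $R$ is a complete local algebra, whose
radical $hV_1$ is generated on both sides by the non-nilpotent element
$h\tau$. So $R$ is a chain algebra of infinite length, and it maps
onto $(U/h^kU)_0=B/\m^k$.
\end{proof}

We can now prove the converse over an arbitrary field.

\begin{theorem}\label{finite}
Let $C$ be a coalgebra of finite Loewy length $\ell$, and let
$d=\dim_K\End_C(S)$ for some simple comodule $S$. The following are
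equivalent:
\begin{enumerate}[$(a)$]
\item $C$ embeds in a prime, hereditary, left and right strictly
quasi-finite coalgebra.
\item $C$ embeds in an indecomposable finite dimensional serial
coalgebra of Loewy length at least $12d^8\ell$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $(a)$ holds, then $C$ embeds in a coalgebra $H$ as in Theorem
\ref{structure}$(c)$. The subcoalgebra $\soc^{12d^8\ell}H$ gives
$(b)$.

Conversely, let $C'\supseteq C$ be as in $(b)$, with $n$ vertices and
dual algebra $A$. Its division algebra has dimension $d$. We prove
that $\soc^\ell C'$, which contains $C$, is extendable. If
$\ell\le n$, apply Proposition \ref{split} to $\soc^nC'$.

If $\ell>n$, the quiver is $\cyc_n$. Let $k$ be the least integer with
$(k-1)n+1\ge\ell$, so that $kn<3\ell$. Number the vertices so that
$e_nA$ has length at least $12d^8\ell>4d^8kn$. Then $B=e_nAe_n$ has
length at least $4d^8k$, and every $e_iA$ has length greater than
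$12\ell-n>kn$. By Lemma \ref{matrix}$(a)$, $A/J^\ell$ is a quotient of
$H_n(B/\m^k)$. By Proposition \ref{local}, the latter is a quotient of
$H_n(R)$ for a chain algebra $R$ of infinite length.
\end{proof}

We end by showing that the factor multiplying $\ell$ must grow with
$d$.

\begin{proposition}\label{lower}
Let $K$ be imperfect of characteristic $p$, let $d>1$ be a power of
$p$, and let $r$ be a positive multiple of $d$. There is a serial
coalgebra $C$ with one vertex, division algebra of dimension $d$ and
Loewy length $dr$, such that $\soc^{r+2}C$ is not extendable.
\end{proposition}
\begin{proof}
In $K[t]/(t^{dr})$ we have $(1+t^r)^d=1$. So the automorphism $\alpha$
given by $\alpha(t)=t(1+t^r)$ fixes $t^r$, and $\alpha^d=1$. Choose
$u\in K\setminus K^p$ and put
$$B=(K[t]/(t^{dr}))[x;\alpha]/(x^d-u),\qquad xt=(t+t^{r+1})x.$$
This is a chain algebra of length $dr$, with radical $tB$ and residue
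field $L=K(u^{1/d})$. Let $C=B^*$.

Suppose that $\soc^{r+2}C$ is extendable. Passing to a corner as in
Theorem \ref{separable}, we obtain a chain algebra $R$ of infinite
length mapping onto $B/\m^{r+2}$. Lift $x$ and $t$ to $R$. By Theorem
\ref{structure}, $\Delta=R[t^{-1}]$ has finite dimension $m^2$ over
its centre $Z$, which is complete for the valuation $v$ with $v(t)=1$.
The ramification index $e$ and the residue degree $f$ satisfy $ef=m^2$
\cite[Theorem 13.3]{Re}. Also $e\le[Z(t):Z]\le m$, and
$f\le[Z(x):Z]\le m$ because the class of $x$ generates $L$. Hence
$e=f=m$. In particular, $m$ divides $d$, and $v(Z^\times)=m\mathbb Z$.

Let $O$ be the valuation ring of the maximal subfield $Z(t)$. Then $R$
is a free left $O$-module of rank $m$. Since $t$ is central modulo
$t^{r+1}R$, the formula
$$W(b)=t^{-r-1}(bt-tb)$$
defines an $O$-linear endomorphism of $R$. Modulo $t$ it fixes $x$, so
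its reduction is not nilpotent.

The characteristic polynomial of right multiplication by $t$ is the
reduced characteristic polynomial $\sum_{i=0}^mz_iX^i\in Z[X]$ of $t$.
So the coefficient of $X^j$ in the characteristic polynomial of $W$ is
$$w_j=t^{rj-m(r+1)}\sum_{i=j}^m\binom ijz_it^i\in O.$$
We have $w_0=0$. For $0<j<m$ the term with $i=m$ vanishes, as $m$ is a
power of $p$. The remaining non-zero terms of the sum have valuations
which are distinct and non-zero modulo $m$. Since $m$ divides $r$, it
follows that $v(w_j)\ne0$, that is, $w_j\in tO$. Therefore $W$ is
nilpotent modulo $t$, a contradiction.
\end{proof}

\begin{remark}
Letting $r$ grow, we see that $12d^8$ cannot be replaced in Theorem
\ref{finite} by any number smaller than $d$, when $K$ is imperfect and
$d$ is a power of its characteristic. We do not know whether the
factor $d$ always suffices.
\end{remark}

\end{document}
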